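\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bH{\mathbb{H}}
\newcommand\bM{\mathbb{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cR{\mathcal{R}}
\newcommand\fH{\mathring{\mathfrak{H}}}
\newcommand\sfp{\mathsf{p}}

\begin{document}

\title{A weighted $L_p$-theory for parabolic systems on a half space:\\ all exponents and all time-measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
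\maketitle

\begin{abstract}
We consider second-order systems on a half space with bounded measurable coefficients depending on time. No ellipticity is assumed. For all $p\in(1,\infty)$ and $\gamma,\theta\in\bR$ we give necessary and sufficient conditions for the a priori estimate, and for solvability, in Krylov's spaces $\mathfrak H^{\gamma+2}_{p,\theta}$. For Legendre--Hadamard systems, in particular, the estimate holds exactly when $d-1\ne\theta<d-1+p$, and solvability holds exactly when $d-1<\theta\ne d-1+p$. The estimate for $\theta<d-1$ and solvability for $\theta>d-1+p$ need no complementing condition. They remain true on arbitrary Lipschitz domains and for coefficients with small mean oscillation in $x$.
\end{abstract}

\section{Introduction}

The subject of this article is the system
\begin{equation}\label{sys}
u_t=A^{ij}(t)u_{x^ix^j}+f,\qquad u(0,\cdot)=0,
\end{equation}
posed for $0<t<T$ and $x\in\bR^d_+$. The unknown takes values in $\bC^{d_1}$, and the $A^{ij}$ are bounded measurable $d_1\times d_1$ matrices. We work in Krylov's weighted Sobolev spaces, which originate in the theory of stochastic equations. The model estimate is
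\begin{equation}\label{model}
\int_0^T\!\!\int_{\bR^d_+}\Big(\Big|\frac u{x^1}\Big|^p+|u_x|^p+|x^1u_{xx}|^p\Big)(x^1)^{\theta-d}dxdt
\le N\int_0^T\!\!\int_{\bR^d_+}|x^1f|^p(x^1)^{\theta-d}dxdt .
\end{equation}

For the heat equation, Krylov \cite{Kr1} proved unique solvability when $d-1<\theta<d-1+p$. Single equations with measurable coefficients are treated in \cite{KN,DK15}. Kim and Lee \cite{KL} considered real systems under the Legendre condition, with $|\theta-d|<\min(1,p-1)$. The strongest result known to us is that of Kim, Kim and Lee \cite{KKL}. It gives the whole interval $(d-1,d-1+p)$ under the Legendre--Hadamard condition, and it allows small mean oscillation in $x$.

This leaves two questions. First, unique solvability fails outside the interval, but does the estimate or the existence survive? For $d-1-p<\theta<d-1$, \eqref{model} follows for Legendre--Hadamard systems from the $A_p$-theory \cite{DK18} and Hardy's inequality. For smaller $\theta$ the weight on $u_{xx}$ is not locally integrable. (Large powers of the distance appear in \cite{HL}, for continuous coefficients and in a different scale of spaces.) Second, which coefficients are admissible? For continuous coefficients the classical answer is parabolicity together with the Lopatinskii--Shapiro condition; see \cite{DHP}, and \cite{DG} for single equations with coefficients that are VMO in time.

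We answer both questions in Theorem \ref{main}. Two conditions occur. Condition (P) asks that the solutions of an ordinary differential equation decay exponentially, and condition (L) asks the same of an Abel integral equation. The estimate for $\theta<d-1$ and existence for $\theta>d-1+p$ are each equivalent to (P). Between these values the estimate and existence are each equivalent to (P) and (L) together. In all other cases they fail for every system. Condition (L) cannot be checked by freezing time (Example \ref{ex3}). Theorem \ref{rough} extends the results for the two outer ranges to rough domains and to coefficients depending on $x$.

In the outer ranges we use Krylov's sharp function method \cite{Kr3}, as do \cite{KL,KKL}. The additional observation is that the solution can be extended by zero. It is then approximated across the boundary, to any order, by polynomials in $x$, and these must be small. In the middle range we construct the Green's matrix and obtain bounds of the type proved in \cite{KN} for single equations. Here we rely on the classical passage to complex frequencies \cite{Ei} and on a stability argument of Perron--Datko type \cite{Da}. The Fourier description of the evolution in $\bR^d$ is used in \cite{GV} for Legendre--Hadamard systems. Reducing boundary problems to integral equations is also classical; see \cite{Lo} and, for parabolic systems with continuous coefficients, \cite{Sa}.

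Section \ref{s2} introduces (P) and (L), and Section \ref{s3} states the results. Section \ref{s4} contains reductions, and Sections \ref{s5} and \ref{s6} contain the main estimates. The theorems are proved in Section \ref{s7}. Examples follow in Section \ref{s8}.

We write $x=(x^1,x')$, $\bR^d_+=\{x^1>0\}$ and $Q_r(t,x)=(t-r^2,t)\times B_r(x)$, and we sum over repeated indices. Square matrices carry the operator norm, and $V_Q=\fint_QV$. Throughout, $0<T<\infty$ and $\tau:=t-s$. The constants $N,c>0$ may change from line to line. Unless we say otherwise, they do not depend on $T$.

\section{Two stability conditions}\label{s2}

We assume $|A^{ij}|\le K$ and, without loss of generality, $A^{ij}=A^{ji}$. For $t\notin(0,T)$ we put $A^{ij}=\delta^{ij}I$. Let $\cP=\partial_t-A^{ij}D_{ij}$ and $A(t,\xi)=A^{ij}(t)\xi_i\xi_j$. Define $\Phi$ by
$$
\partial_t\Phi(t,s,\xi)=-A(t,\xi)\Phi(t,s,\xi),\qquad \Phi(s,s,\xi)=I .
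$$

\begin{definition}
Condition (P) holds if there are $K_0,\delta>0$ such that
$$
|\Phi(t,s,\xi)|\le K_0e^{-\delta|\xi|^2\tau},\qquad 0\le s\le t\le T,\quad \xi\in\bR^d .
$$
\end{definition}

The bound then holds for all $s\le t$, with $\delta\wedge1$ in place of $\delta$. The \emph{dual coefficients} are $\tilde A^{ij}(t)=A^{ij}(T-t)^*$. Since $\tilde\Phi(t,s,\xi)=\Phi(T-s,T-t,\xi)^*$, they satisfy (P) if and only if the $A^{ij}$ do.

\begin{lemma}\label{whole}
Assume (P), and let $\Gamma(t,s,x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\Phi(t,s,\xi)\,d\xi$.

(i) $\Gamma$ is real analytic in $x$, and $|D^j\Gamma|\le N(j)\tau^{-(d+j)/2}e^{-c|x|^2/\tau}$.

(ii) Let $\lambda\ge0$, $1<p<\infty$, $\gamma\in\bR$, and let $f\in L_p(\bR,H^\gamma_p)$ vanish for large negative $t$. Then
$$
w(t)=\int_{-\infty}^te^{-\lambda\tau}\,\Gamma(t,s,\cdot)*f(s)\,ds
$$
solves $(\cP+\lambda)w=f$, and $\lambda\|w\|+\|w_{xx}\|\le N\|f\|$ in $L_p(\bR,H^\gamma_p)$. Solutions that vanish for large negative $t$, and are locally integrable in $t$ with values in $L_1$, $L_\infty$ or some $H^\nu_p$, are unique.

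(iii) If $v\in L_1(Q_R)$ and $\cP v=0$ in $Q_R$, then on $Q_{R/2}$
$$
R^j|D^jv|+R^2|v_t|\le N(j)\fint_{Q_R}|v| .
$$
\end{lemma}

\begin{proof}
We have $|A(t,\xi+i\zeta)-A(t,\xi)|\le N(|\xi||\zeta|+|\zeta|^2)$. Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{complex}
|\Phi(t,s,\xi+i\zeta)|\le Ne^{(-c|\xi|^2+N|\zeta|^2)\tau}.
\end{equation}
Thus $\Gamma$ is entire in $x$. Shifting the contour by a small multiple of $ix/\tau$ proves (i).

In (ii) we may take $\gamma=0$. The bound for $\lambda w$ follows from (i). For $p=2$, the bound for $w_{xx}$ follows from (P), Plancherel's theorem and Young's inequality in $t$. Moreover $\Gamma_t=A^{ij}(t)\Gamma_{x^ix^j}$ and $\Gamma_s=-\Gamma_{x^ix^j}A^{ij}(s)$. So, by (i), $I_{t>s}e^{-\lambda\tau}\Gamma_{xx}$ is a standard kernel for the parabolic distance, uniformly in $\lambda$. The Calder\'on--Zygmund theorem gives all $p$. Uniqueness follows by testing with Schwartz class solutions of the adjoint system.

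For (iii), take a cut-off $\chi$ that equals $1$ on $Q_{3R/4}$ and vanishes near the parabolic boundary of $Q_R$. Then
$$
\cP(\chi v)=(\chi_t+A^{ij}\chi_{x^ix^j})v-2D_j(A^{ij}\chi_{x^i}v).
$$
Represent $\chi v$ by means of $\Gamma$ and use (i). The equation then bounds $v_t$.
\end{proof}

For $\eta=(\eta_2,\dots,\eta_d)\in\bC^{d-1}$ define the operators in one space variable
$$
\cP_\eta=\partial_t-A^{11}\partial_x^2-R_\eta,\qquad
R_\eta=2i\sum_{j\ge2}A^{1j}\eta_j\partial_x-\sum_{j,l\ge2}A^{jl}\eta_j\eta_l .
$$
Then $\cP(e^{i\eta\cdot x'}v(t,x^1))=e^{i\eta\cdot x'}\cP_\eta v$. Under (P), the fundamental solution of $\cP_\eta$ is
$$
g_\eta(t,s,x)=\frac1{2\pi}\int_\bR e^{ix\xi_1}\Phi(t,s,(\xi_1,\eta))\,d\xi_1 .
$$
As above, bounded solutions of the Cauchy problem for $\cP_\eta$ are unique. For real $\eta$, \eqref{complex} gives
\begin{equation}\label{g}
|\partial_x^jg_\eta|\le N\tau^{-j/2}e^{-c|\eta|^2\tau}\sfp_c(\tau,x),\qquad \sfp_c(\tau,x):=\tau^{-1/2}e^{-cx^2/\tau}.
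\end{equation}

\begin{definition}
Assume (P). Condition (L) holds if there are $K_0,\delta>0$ such that, for every $\eta\in\bR^{d-1}\setminus\{0\}$, the Abel equation
\begin{equation}\label{abel}
\int_s^tg_\eta(t,r,0)\Psi_\eta(r,s)\,dr=e^{-|\eta|^2\tau}I,\qquad 0\le s<t\le T,
\end{equation}
has a measurable matrix solution with $|\Psi_\eta(t,s)|\le K_0\tau^{-1/2}e^{-\delta|\eta|^2\tau}$. For $d=1$ the condition is void.
\end{definition}

\begin{remark}
By Lemma \ref{LG}, under (P) equation \eqref{abel} always has exactly one solution of size $O(\tau^{-1/2})$. So (L) is only a decay condition. For constant coefficients the Laplace transform of the kernel in \eqref{abel} is $\frac1{2\pi}\int(\lambda+A(\xi_1,\eta))^{-1}d\xi_1$. Thus (L) is a non-autonomous form of Lopatinskii's requirement that this matrix be invertible for $\operatorname{Re}\lambda\ge0$.
\end{remark}

Replacing $(A(t),T)$ by $(A(r^2t),r^{-2}T)$ does not change the constants in (P) and (L). We use this to normalize $|\xi|=1$ or $|\eta|=1$.

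\section{A weighted $L_p$-theory for all exponents}\label{s3}

Let $1<p<\infty$ and $\gamma,\theta\in\bR$. Fix a nonnegative $\zeta\in C_0^\infty(\bR_+)$ with $\sum_n\zeta(e^{-n}x^1)=1$. The space $H^\gamma_{p,\theta}$ consists of the distributions on $\bR^d_+$ with
$$
\|u\|^p_{H^\gamma_{p,\theta}}=\sum_{n\in\mathbb Z}e^{n\theta}\|\zeta(x^1)u(e^nx)\|^p_{H^\gamma_p}<\infty .
$$
Let $M$ be multiplication by $x^1$. We use the following facts from \cite{Kr1,Kr2}.
\begin{itemize}
\item With any other function of $C_0^\infty(\bR_+)$ in place of $\zeta$, the sum is at most $N\|u\|^p_{H^\gamma_{p,\theta}}$.
\item $M^aH^\gamma_{p,\theta+ap}=H^\gamma_{p,\theta}$, and $MD:H^\gamma_{p,\theta}\to H^{\gamma-1}_{p,\theta}$ is bounded.
\item For $\gamma=0,1,2,\dots$, $\|u\|^p_{H^\gamma_{p,\theta}}\sim\sum_{j\le\gamma}\int|M^jD^ju|^p(x^1)^{\theta-d}dx$.
\item $C_0^\infty(\bR^d_+)$ is dense, and the dual space is $H^{-\gamma}_{p',\theta'}$, where $1/p+1/p'=1$ and $\theta/p+\theta'/p'=d$.
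\end{itemize}
Put $\bH^\gamma_{p,\theta}=L_p((0,T),H^\gamma_{p,\theta})$, and define $X^\gamma$ and $Y^\gamma$ by the norms
$$
\|u\|_{X^\gamma}=\|M^{-1}u\|_{\bH^{\gamma+2}_{p,\theta}},\qquad \|f\|_{Y^\gamma}=\|Mf\|_{\bH^\gamma_{p,\theta}} .
$$
Functions are extended by zero for $t<0$, and time derivatives are taken on $(-\infty,T)$. This encodes the zero initial value. The solution space is
$$
\fH^{\gamma+2}_{p,\theta}=\{u\in X^\gamma:\ u_t\in Y^\gamma\}.
$$
It is the subspace $\{u(0)=0\}$ of the space $\mathfrak H^{\gamma+2}_{p,\theta}(T)$ of \cite{KrL,KL}. Cutting off in $x$, shifting in $t$ and mollifying shows that $C_0^\infty((0,T]\times\bR^d_+)$ is dense in it.

\begin{definition}
Property (Est) means that there is $N$ such that
\begin{equation}\label{est}
\|u\|_{X^\gamma}\le N\|\cP u\|_{Y^\gamma}
\end{equation}
for all $u\in\fH^{\gamma+2}_{p,\theta}$. Property (Sol) means that there is $N$ such that, for each $f\in Y^\gamma$, some $u\in\fH^{\gamma+2}_{p,\theta}$ satisfies $\cP u=f$ and \eqref{est}.
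\end{definition}

By the equation, \eqref{est} also controls $\|u_t\|_{Y^\gamma}$. Here is the main result. It is proved in Section \ref{s7}.

\begin{theorem}\label{main}
Let $A^{ij}(t)$ be any bounded measurable matrices, and let $1<p<\infty$ and $\gamma,\theta\in\bR$. Then the following table is valid.
\begin{center}\upshape
\begin{tabular}{c|c|c}
 & (Est) holds & (Sol) holds\\ \hline
$\theta<d-1$ & iff (P) & never\\
$\theta=d-1$ & never & never\\
$d-1<\theta<d-1+p$ & iff (P) and (L) & iff (P) and (L)\\
$\theta=d-1+p$ & never & never\\
$\theta>d-1+p$ & never & iff (P)
\end{tabular}
\end{center}
In each equivalence, the constants on one side depend only on those on the other side and on $d,d_1,K,p,\theta,\gamma$. In particular, \eqref{sys} is uniquely solvable in $\fH^{\gamma+2}_{p,\theta}$ for all $f\in Y^\gamma$ if and only if $d-1<\theta<d-1+p$ and (P) and (L) hold.
\end{theorem}

\begin{remark}
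(i) Legendre--Hadamard systems satisfy (P) and (L), and so do many others (Examples \ref{ex1} and \ref{ex2}).

(ii) If (P) and (L) hold with constants independent of $T$, then unique solvability extends to $T=\infty$, because the solutions on finite intervals are consistent.

(iii) A nonzero initial value is removed by subtracting any $v\in X^\gamma$ that has this value and satisfies $v_t\in Y^\gamma$ on $(0,T)$. So the admissible initial values are exactly the traces of such $v$.
\end{remark}

The outer ranges need neither a flat boundary nor coefficients independent of $x$. Let $\cO\subsetneq\bR^d$ be open and nonempty, $\rho(x)=\operatorname{dist}(x,\partial\cO)$ and $\cO_T=(0,T)\times\cO$.

\begin{assumption}\label{dom}
There is $\kappa\in(0,1]$ such that, for $x\in\partial\cO$, $r>0$ and $0<a<1$,
$$
|B_r(x)\setminus\cO|\ge K^{-1}r^d,\qquad |B_r(x)\cap\{\rho<ar\}|\le Ka^\kappa r^d .
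$$
\end{assumption}

Bounded Lipschitz domains and Lipschitz graph domains satisfy this with $\kappa=1$. Let $\mathfrak P$ be the class of all $\bar A^{ij}(t)$ that are bounded by $K$ and satisfy (P) with given $K_0,\delta$. Write $|A-\bar A|=\sum_{i,j}|A^{ij}-\bar A^{ij}|$.

\begin{assumption}\label{bmo}
The $A^{ij}(t,x)$ are measurable on $\cO_T$ and bounded by $K$. For each cylinder $Q=Q_r(t,x)$ in $\bR^{d+1}$ there is $\bar A\in\mathfrak P$ with $\int_{Q\cap\cO_T}|A-\bar A|\le\varepsilon|Q|$.
\end{assumption}

Let $\|\cdot\|_{p,\theta}$ be the norm of $L_p(\cO_T,\rho^{\theta-d}dxdt)$. On $\cO$ we define $\fH^2_{p,\theta}$, (Est) and (Sol) as before, for $\gamma=0$, using
$$
\|u\|_{X^0}=\|\rho^{-1}u\|_{p,\theta}+\|u_x\|_{p,\theta}+\|\rho u_{xx}\|_{p,\theta},\qquad \|f\|_{Y^0}=\|\rho f\|_{p,\theta}.
$$
Cut-offs built from the regularized distance show that $C_0^\infty((0,T]\times\cO)$ is again dense.

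\begin{theorem}\label{rough}
Let $1<p<\infty$, $\theta\in\bR$, and let Assumption \ref{dom} hold. There is $\varepsilon>0$ such that, under Assumption \ref{bmo},

(i) (Est) holds if $\theta<d-p+\kappa(p-1)$;

(ii) (Sol) holds if $\theta>d+p-\kappa$.

\noindent The numbers $\varepsilon$ and $N$ depend only on $d,d_1,p,\theta,\kappa,K,K_0,\delta$.
\end{theorem}

\begin{remark}
For $\kappa=1$ the ranges are $\theta<d-1$ and $\theta>d-1+p$. By Theorem \ref{main}, their endpoints cannot be included. We do not claim optimality for $\kappa<1$. For Legendre--Hadamard coefficients on $\bR^d_+$ with sufficiently small mean oscillation in $x$, one takes for $\bar A$ the averages in $x$. Theorem \ref{rough} then adds to the interval of \cite{KKL} every $\theta$ for which (Est), respectively (Sol), is true for the heat equation.
\end{remark}

\section{Preliminary estimates: duality and interior regularity}\label{s4}

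It is convenient to use the parameter $\sigma=(\theta-d+1)/p$. The middle range is $0<\sigma<1$, and $(p',\theta')$ corresponds to $1-\sigma$. If $[u](x)$ denotes the $L_p$-norm of $u$ in $(t,x')$ at the height $x^1=x$, then
\begin{equation}\label{slices}
\|u\|^p_{X^{-2}}\sim\int_0^\infty(x^{\sigma-1}[u])^p\frac{dx}x,\qquad
\|f\|^p_{Y^0}\sim\int_0^\infty(x^{\sigma+1}[f])^p\frac{dx}x .
\end{equation}

\begin{lemma}\label{dual}
(Est) for $(A,p,\theta,\gamma)$ is equivalent to (Sol) for $(\tilde A,p',\theta',-\gamma-2)$, with comparable constants.
\end{lemma}

\begin{proof}
The duals of $Y^\gamma$ and $X^\gamma$ are the spaces $X^{-\gamma-2}$ and $Y^{-\gamma-2}$ built on $(p',\theta')$. After reversing time, (Sol) for $\tilde A$ says the following. For each $g\in(X^\gamma)^*$ there is $v\in(Y^\gamma)^*$ with $\|v\|\le N\|g\|$ and
$$
(\cP u,v)=(u,g)\quad\text{for all }u\in C_0^\infty((0,T]\times\bR^d_+).
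$$
This follows from (Est) by the Hahn--Banach theorem. It implies (Est) by taking the supremum over $g$ and using density.
\end{proof}

Part (i) of the next lemma is Krylov's localization argument \cite{Kr1}, which is also used in \cite{KL}.

\begin{lemma}\label{reg}
Assume (P).

(i) If $u\in X^\nu$ for some $\nu$ and $\cP u=f\in Y^\gamma$, then $u\in\fH^{\gamma+2}_{p,\theta}$ and
$\|u\|_{X^\gamma}\le N(\|f\|_{Y^\gamma}+\|u\|_{X^\nu})$.

(ii) Each of (Est) and (Sol) holds for all $\gamma$ if it holds for one.
\end{lemma}

\begin{proof}
Put $u_n=u(e^{2n}t,e^nx)$ and $f_n=e^{2n}f(e^{2n}t,e^nx)$, and let $\cP^n$ have coefficients $A(e^{2n}t)$. With time norms over $(0,e^{-2n}T)$,
$$
\|u\|^p_{X^\gamma}\sim\sum_ne^{n(\theta-p+2)}\|\zeta u_n\|^p_{L_p(H^{\gamma+2}_p)},\qquad
\|f\|^p_{Y^\gamma}\sim\sum_ne^{n(\theta-p+2)}\|\zeta f_n\|^p_{L_p(H^\gamma_p)} .
$$
Apply Lemma \ref{whole}(ii) to $(\cP^n+1)(\zeta u_n)=\zeta f_n+\zeta u_n+[\cP^n,\zeta]u_n$ and sum over $n$. The commutator has order one, so we obtain the estimate in $X^{\min(\gamma,\nu+1)}$. Iteration proves (i).

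For (ii), let $w_n$ solve $(\cP^n+1)w_n=\zeta f_n$ in $\bR^d$. Take $\zeta_1\in C_0^\infty(\bR_+)$ with $\zeta_1\zeta=\zeta$, and set $\cR f=\sum_n(\zeta_1w_n)(e^{-2n}t,e^{-n}x)$. The supports have bounded overlap, and
$$
\cP^n(\zeta_1w_n)-\zeta f_n=-\zeta_1w_n+[\cP^n,\zeta_1]w_n .
$$
Hence $\cR:Y^\gamma\to X^\gamma$ and $\cP\cR-I:Y^\gamma\to Y^{\gamma+1}$ are bounded for every $\gamma$.

Suppose (Sol) holds for $\nu$, and let $f\in Y^\gamma$. Finitely many applications of $\cR$ reduce the problem to $f\in Y^{\max(\gamma,\nu)}$. We then solve in $X^\nu$ and use (i). This gives (Sol) for $\gamma$. The claim for (Est) follows from Lemma \ref{dual}.
\end{proof}

\begin{lemma}\label{datko}
Let $U(t,s)$, $0\le s\le t\le T$, be operators on a Banach space $Z$ with $U(t,r)U(r,s)=U(t,s)$ and $\|U(t,s)\|\le N_1$ for $\tau\le1$. Suppose that
\begin{equation}\label{perron}
\|\chi U(\cdot,s)z\|_{L_p((s,T),Z)}\le N_1\|\chi'U(\cdot,s)z\|_{L_p((s,T),Z)}
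\end{equation}
for all $s$, all $z$ in a dense set, and all Lipschitz $\chi$ with $\chi(s)=0$. Then $\|U(t,s)\|\le Ne^{-c\tau}$, where $N$ and $c$ depend only on $N_1$.
\end{lemma}

\begin{proof}
Take $c=1/(2N_1)$ and $\chi=(\tau\wedge1)e^{c\tau}$, so that $|\chi'|\le c\chi+e^cI_{\tau<1}$. Since $T<\infty$, the first term can be absorbed, and the left side of \eqref{perron} is at most $N\|z\|$. For $\tau\ge2$, integrate $\|U(t,s)z\|\le N_1\|U(r,s)z\|$ over $r\in(t-1,t)$. For $\tau\le2$ the claim is clear.
\end{proof}

\section{Main estimates I: sharp functions across the boundary}\label{s5}

In this section Assumptions \ref{dom} and \ref{bmo} are in force, and $\bar\cP$ is the operator with coefficients $\bar A$. The function $V$ below may have several columns, on which $\bar\cP$ acts separately.

\begin{lemma}\label{key}
Let $1<p<\infty$, $\mu\ge0$ and $0\le\beta<\kappa(p-1)$, and let $\|\cdot\|$ be the norm of $L_p(\cO_T,\rho^\beta)$. Let $V$, $g$ and $F\ge0$ vanish outside $\cO_T$, and assume that $g=0$ or $\mu\ge2$. Suppose that
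$$
W:=\rho^{-\mu}|V|\quad\text{and}\quad H:=\rho^{-\mu}F+\rho^{2-\mu}|g|
$$
have finite norms. Suppose also that for every $\bar A\in\mathfrak P$ there are $h^{ij}$ with
$$
\bar\cP V=D_{ij}h^{ij}+g\ \text{ in }(-\infty,T)\times\bR^d,\qquad |h^{ij}|\le F+|A-\bar A||V| .
$$
If $\varepsilon$ is small enough, then $\|W\|\le N\|H\|$.
\end{lemma}

\begin{proof}
Choose $1<q_0<q<p$ with $\beta<\kappa(p/q-1)$. Assumption \ref{dom} gives $\fint_{B_r(x)}\rho^{-a}\le N(r+\rho(x))^{-a}$ for all balls and $0\le a<\kappa$. Hence $\rho^\beta\in A_{p/q}$. By Muckenhoupt's theorem, the operator
$$
\bM\phi(z)=\sup_{Q\ni z}\Big(\fint_Q|\phi|^q\Big)^{1/q},
$$
where $Q$ runs over cylinders, is bounded on $L_p(\bR^{d+1},\rho^\beta)$. In particular $V,F,g\in L_{q,loc}(\bR^{d+1})$. Put $\cE=\bM H+\varepsilon^{1/q_0-1/q}\,\bM W$.

\textbf{Step 1}. Fix $t_0\le T$ and $x_0\in\cO$, and write $\rho_0=\rho(x_0)$ and $Q_r=Q_r(t_0,x_0)$. Let $R\ge2r$ and $z\in Q_r$. Take the $\bar A$ that Assumption \ref{bmo} assigns to $Q_R$. Let $w$ be the potential, as in Lemma \ref{whole}(ii), that solves
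$$
\bar\cP w=D_{ij}(h^{ij}I_{Q_R})+gI_{Q_R}.
$$
Lemma \ref{whole}(i),(ii) gives
$$
\fint_{Q_R}|w|\le N\Big(\fint_{Q_R}|h|^{q_0}\Big)^{1/q_0}+NR^2\fint_{Q_R}|g| .
$$
Put $L=R+\rho_0$. On $Q_R$ we have $\rho\le L$. Hence $|V|\le L^\mu W$ and $F+R^2|g|\le L^\mu H$ there; this is where $\mu\ge2$ is used if $g\ne0$. By H\"older's inequality and Assumption \ref{bmo},
\begin{equation}\label{w}
\fint_{Q_R}|V|\le L^\mu\bM W(z),\qquad \fint_{Q_R}|w|\le NL^\mu\cE(z).
\end{equation}
The function $v=V-w$ satisfies $\bar\cP v=0$ in $Q_R$. So Lemma \ref{whole}(iii) yields
\begin{equation}\label{osc}
\fint_{Q_r}|V-V_{Q_r}|\le NL^\mu\Big(\frac rR\,\bM W+\Big(\frac Rr\Big)^{d+2}\cE\Big)(z).
\end{equation}

\textbf{Step 2}. Now let $r=2\rho_0$, and fix an integer $m\ge\mu+1$. The set $E=B_r(x_0)\setminus\cO$ has measure at least $r^d/N$. Therefore
$$
\int_{B_r(x_0)}|\pi|\le N\int_E|\pi|
$$
for all polynomials $\pi$ of degree less than $m$. Indeed, by compactness, the relative measure of $\{|\pi|<a\}$ in the ball tends to $0$ as $a\to0$, uniformly over such polynomials with $\fint|\pi|=1$.

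Let $\pi(t,\cdot)$ be the Taylor polynomial of $v(t,\cdot)$ at $x_0$ of degree $m-1$. Since $V=0$ on $E$, we get $\fint_{Q_r}|V|\le N\fint_{Q_r}|V-\pi|$. We have $V-\pi=w+(v-\pi)$, so Lemma \ref{whole}(iii) and \eqref{w} give
\begin{equation}\label{avg}
\fint_{Q_{2\rho_0}}|V|\le NL^\mu\Big(\Big(\frac{\rho_0}R\Big)^m\bM W+\Big(\frac R{\rho_0}\Big)^{d+2}\cE\Big)(z),\qquad z\in Q_{2\rho_0},\quad R\ge4\rho_0 .
\end{equation}

\textbf{Step 3}. Let $\Lambda\ge2$. We claim that, for all $r\le2\rho_0$ and $z\in Q_r$,
\begin{equation}\label{both}
\fint_{Q_r}|V-V_{Q_r}|+\fint_{Q_{2\rho_0}}|V|\le\rho_0^\mu\big(N\Lambda^{-1}\bM W+N(\Lambda)\cE\big)(z).
\end{equation}
By \eqref{avg} with $R=\Lambda^{d+3}\rho_0$, the second term obeys this bound even with $\Lambda^{-d-3}$ in place of $\Lambda^{-1}$. If $r\ge\rho_0/\Lambda$, the first term is at most $N\Lambda^{d+2}$ times the second. If $r<\rho_0/\Lambda$, use \eqref{osc} with $R=\Lambda r$, for which $L\le2\rho_0$.

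Partition $(-\infty,T)\times\cO$ into boxes $C=(T-(n+1)l^2,T-nl^2)\times S$, where $n\ge0$ and $S$ is a Whitney cube of $\cO$ with side $l$. Let $V^\#$ be the sharp function formed with the parabolic dyadic sub-boxes of $C$. The Fefferman--Stein theorem on a set of finite measure (see \cite[Section 2]{DK18}) states that
$$
\int_C|V|^p\le N\int_C(V^\#)^p+N|C|\Big(\fint_C|V|\Big)^p .
$$
Every sub-box lies in a cylinder $Q_r(t_0,x_0)$ of comparable volume with $t_0\le T$, $x_0\in S$ and $r\le\rho(x_0)$. Also $\rho\sim l$ on $S$. So \eqref{both} bounds both terms on the right. Multiply by $l^{\beta-\mu p}$ and sum over $C$ to get
$$
\|W\|\le\big(N\Lambda^{-1}+N(\Lambda)\varepsilon^{1/q_0-1/q}\big)\|W\|+N(\Lambda)\|H\| .
$$
Choose first $\Lambda$ large and then $\varepsilon$ small.
\end{proof}

\section{Main estimates II: the Green's matrix}\label{s6}

In this section $A=A(t)$ satisfies (P). Except in \eqref{green}, $x$ and $y$ are real variables. Let $v_0$ and $f$ be bounded. A \emph{Dirichlet solution} of $\cP_\eta v=f$, $v(s)=v_0$, is a bounded function on $(s,T]\times\bR_+$ with the following properties. It satisfies the equation and the initial condition in the sense of distributions on $\bR_+$, it is continuous in $x\ge0$, and $v(t,0)=0$.

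\begin{lemma}\label{half}
For every $\eta\in\bC^{d-1}$ the Dirichlet solution exists and is unique. It is given by
$$
v(t)=U_\eta(t,s)v_0+\int_s^tU_\eta(t,r)f(r)\,dr,
$$
and $U_\eta(t,r)U_\eta(r,s)=U_\eta(t,s)$. The kernel $G_\eta(t,s,x,y)$ of $U_\eta(t,s)$ is entire in $\eta$, is continuously differentiable in $x\ge0$ and in $y\ge0$, and vanishes if $xy=0$. It satisfies
\begin{equation}\label{growth}
|G_\eta|+\sqrt\tau\,(|\partial_xG_\eta|+|\partial_yG_\eta|)\le Ne^{N|\eta|^2\tau}\sfp_c(\tau,x-y).
\end{equation}
For the dual coefficients, $\tilde G_{\bar\eta}(t,s,x,y)=G_\eta(T-s,T-t,y,x)^*$.
\end{lemma}

\begin{proof}
Since $\Phi$ is even in $\xi$, $g_0$ is even in $x$. Hence
$$
G_0(t,s,x,y)=g_0(t,s,x-y)-g_0(t,s,x+y)
$$
vanishes if $xy=0$. Put $G^{(0)}=G_0$,
$$
G^{(n+1)}(t,s,x,y)=\int_s^t\!\!\int_0^\infty G_0(t,r,x,z)\,R_\eta(r)G^{(n)}(r,s,z,y)\,dzdr,
$$
where $R_\eta$ acts in $z$, and let $G_\eta=\sum_nG^{(n)}$. Let $\lambda\ge|\eta|^2>0$, and suppose that
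$$
|G^{(n)}|+(\tau^{-1/2}+\lambda^{1/2})^{-1}|\partial_xG^{(n)}|\le b_ne^{\lambda\tau}\sfp_c(\tau,x-y).
$$
By \eqref{g}, this holds for $n=0$ with $b_0=N$. We have $\sfp_c(\tau_1)*\sfp_c(\tau_2)=\sqrt{\pi/c}\,\sfp_c(\tau_1+\tau_2)$ and
$$
\int_0^\tau(\tau-r)^{-j/2}(r^{-1/2}+\lambda^{1/2})e^{\lambda r}dr\le N\lambda^{(j-1)/2}e^{\lambda\tau},\qquad j=0,1 .
$$
So we may take $b_{n+1}=N|\eta|\lambda^{-1/2}b_n$. With $\lambda$ a large multiple of $|\eta|^2$, the series converges, locally uniformly in $\eta$. This gives \eqref{growth} for $G_\eta$ and $\partial_xG_\eta$.

Write $G^{(n)}$ as an iterated integral and integrate by parts in each inner space variable. There are no boundary terms, and each $R_\eta$ passes to the factor on its left. Taking adjoints gives the formula for $\tilde G$, and with it the bound for $\partial_yG_\eta$.

By construction, the stated $v$ satisfies $v(t)=U_0(t,s)v_0+\int_s^tU_0(t,r)(R_\eta v+f)\,dr$. So it is a Dirichlet solution.

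Now let $v$ be a Dirichlet solution with zero data. Rapidly decreasing smooth functions that vanish at $x=0$ are admissible test functions. Indeed, cutting such a function off on $(0,2a)$ produces second derivatives of size $O(1/a)$ there, while $v\to0$ boundedly as $x\to0$. Testing with $U_0(t,\cdot)^*\psi$, $\psi\in C_0^\infty(\bR_+)$, gives
$$
\sup|v(t)|\le N(\eta,T)\int_s^t(t-r)^{-1/2}\sup|v(r)|\,dr .
$$
Hence $v=0$. The composition law follows from uniqueness.
\end{proof}

Because $G_\eta$ vanishes when $xy=0$, the bound \eqref{growth} for $|G_\eta|$ remains true, with a smaller $c$, after inserting either of the factors $1\wedge(x/\sqrt\tau)$ and $1\wedge(y/\sqrt\tau)$.

We say that \emph{condition (G)} holds if
$$
\|U_\eta(t,s)\|_{L_\infty\to L_\infty}\le Ne^{-c|\eta|^2\tau},\qquad \eta\in\bR^{d-1},\quad 0\le s<t\le T .
$$

\begin{lemma}\label{LG}
Equation \eqref{abel} has exactly one solution with $|\Psi_\eta|\le N(\eta,T)\tau^{-1/2}$. Conditions (L) and (G) are equivalent.
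\end{lemma}

\begin{proof}
Normalize $|\eta|=1$, and write $S\phi(t,x)=\int_s^tg_\eta(t,r,x)\phi(r)\,dr$. If $|\phi|\le N\tau^{-1/2}$, then $S\phi$ is bounded, is continuous in $x$, and satisfies $\cP_\eta S\phi=\phi(t)\delta_0(x)$. If also $S\phi(\cdot,0)=0$, then $S\phi(t,\pm x)$ are Dirichlet solutions for $\cP_{\pm\eta}$ with zero data. So $\phi=0$, which proves uniqueness.

For existence, regard $e_s(t)=e^{-\tau}I$ as a function that is constant in $x$, and put
$$
v_\eta(t)=e_s(t)-U_\eta(t,s)I-\int_s^tU_\eta(t,r)\cP_\eta e_s(r)\,dr .
$$
This solves $\cP_\eta v_\eta=0$ for $x>0$, with initial value $0$ and boundary value $e_s$. Let $v=v_\eta(t,x)$ for $x\ge0$ and $v=v_{-\eta}(t,-x)$ for $x<0$. Then $v$ is continuous in $x$, and
$$
\cP_\eta v=\Psi_\eta(t,s)\delta_0(x),\qquad \Psi_\eta(t,s):=-A^{11}(t)\,\partial_x(v_\eta+v_{-\eta})(t,0).
$$
By \eqref{growth}, $|\Psi_\eta|\le N\tau^{-1/2}e^{N\tau}$. Uniqueness on the whole line gives $v=S\Psi_\eta(\cdot,s)$. At $x=0$ this is \eqref{abel}.

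Assume (G). Using \eqref{growth} on the last unit of time, we get $\|\partial_xU_{\pm\eta}(t,s)\|_{L_\infty\to L_\infty}\le N\tau^{-1/2}e^{-c\tau}$. Since $|\cP_{\pm\eta}e_s|\le Ne^{-\tau}$, (L) follows.

Assume (L). Let $|v_0|\le1$ and $v=U_\eta(\cdot,s)v_0$. Let $\chi$ rise linearly from $0$ to $1$ on $[s+1,s+2]$ and be constant elsewhere. By \eqref{growth}, the function $\chi'v$, extended by zero to $x<0$, is bounded by $N$ together with its $x$-derivative. By \eqref{g},
$$
w(t)=\int_s^tg_\eta(t,r,\cdot)*(\chi'v)(r)\,dr
$$
satisfies $|w|+|w_x|+|w_{xx}|\le Ne^{-c\tau}$. The equation then gives $|w_t|\le Ne^{-c\tau}$. Put
$$
h=w(\cdot,0),\qquad \phi(t)=\int_s^t\Psi_\eta(t,r)(h'+h)(r)\,dr .
$$
By (L), $|\phi|\le Ne^{-c\tau}$. By \eqref{abel} and Fubini's theorem,
$$
S\phi(t,0)=\int_s^te^{-(t-r)}(h'+h)(r)\,dr=h(t).
$$
Thus $w-S\phi$ and $\chi v$ are Dirichlet solutions with the same data, and they coincide. By \eqref{g}, $|\chi v|\le Ne^{-c\tau}$. Together with \eqref{growth} for $\tau\le2$, this is (G).
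\end{proof}

\begin{lemma}\label{gauss}
Assume (G). Then (G) also holds for $\tilde A$. For $x,y\in\bR^d_+$, the matrix
$$
\cG(t,x,s,y)=(2\pi)^{1-d}\int_{\bR^{d-1}}e^{i\eta\cdot(x'-y')}G_\eta(t,s,x^1,y^1)\,d\eta
$$
(with $\cG=G_0$ if $d=1$) satisfies
\begin{equation}\label{green}
|\cG(t,x,s,y)|\le N\Big(1\wedge\frac{x^1}{\sqrt\tau}\Big)\Big(1\wedge\frac{y^1}{\sqrt\tau}\Big)\tau^{-d/2}e^{-c|x-y|^2/\tau}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for real $\eta$ and $\zeta$,
\begin{equation}\label{cx}
|G_{\eta+i\zeta}(t,s,x,y)|\le Ne^{(-c|\eta|^2+N|\zeta|^2)\tau}\sfp_c(\tau,x-y).
\end{equation}
For $\eta=0$ this is \eqref{growth}, so let $|\eta|=1$. By (G), there is $\tau_0$ such that $\|U_\eta(t,s)\|\le1/4$ on $L_\infty$ when $\tau=\tau_0$. By \eqref{growth} and Cauchy's estimate, there is $a\in(0,1)$ such that $\|U_{\eta+i\zeta}(t,s)\|\le1/2$ when $\tau=\tau_0$ and $|\zeta|\le a$. Iterating gives $\|U_{\eta+i\zeta}(t,s)\|\le Ne^{-c\tau}$ for $|\zeta|\le a$.

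If $|\zeta|\ge a$ or $\tau\le1$, then \eqref{cx} is contained in \eqref{growth}. Otherwise, apply $U_{\eta+i\zeta}(t,s+1)$ to $G_{\eta+i\zeta}(s+1,s,\cdot,y)$ to get $|G_{\eta+i\zeta}|\le Ne^{-c\tau}$. The geometric mean of this bound and \eqref{growth}, with a small weight on the latter, gives \eqref{cx}.

For $\zeta=0$, integrating \eqref{cx} in $x$ gives (G) for $\tilde A$.

Next, split $(s,t)$ into three intervals, the outer two having length $a_1\tau$ with $a_1$ small. Use \eqref{cx} on the middle one, and \eqref{growth} with the boundary factors on the outer ones. This inserts $(1\wedge x/\sqrt\tau)(1\wedge y/\sqrt\tau)$ into \eqref{cx}. Shifting the contour in $\eta$ by a small multiple of $i(x'-y')/\tau$ now gives \eqref{green}.
\end{proof}

\begin{lemma}\label{Z}
Let $1<p<\infty$, $0\le\alpha<2-1/p$ and $Z=L_p(\bR_+,x^{\alpha p}dx)$. Then $\|U_\eta(t,s)\|_{Z\to Z}\le N$ when $|\eta|^2\tau\le1$. If $\|U_\eta(t,s)\|_{Z\to Z}\le Ne^{-c|\eta|^2\tau}$ for all real $\eta\ne0$ and $0\le s<t\le T$, then (G) holds.
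\end{lemma}

\begin{proof}
By scaling, the first claim reduces to the $L_p$-boundedness of the kernel $(x/y)^\alpha(1\wedge y)e^{-c(x-y)^2}$. For $y\ge1$ this is at most $Ne^{-|x-y|}$. For $y\le1$ it is at most $Ne^{-x}y^{1-\alpha}$, and $y^{1-\alpha}\in L_{p'}(0,1)$.

For the second claim, let $|\eta|=1$ and $\tau\ge2$. By \eqref{growth} with the boundary factor,
$$
\|G_\eta(t,t-1,x,\cdot)\|_{Z^*}\le N(1+x)^{-\alpha},\qquad \|G_\eta(s+1,s,\cdot,y)\|_Z\le N(1+y)^\alpha .
$$
Composing with $U_\eta(t-1,s+1)$ gives $|G_\eta(t,s,x,y)|\le Ne^{-c\tau}(1+|x-y|)^2$. A weighted geometric mean with \eqref{growth} adds the factor $e^{-c(x-y)^2/\tau}$. Integrating in $y$ gives (G).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rough}}\label{s7}

\begin{proof}[Proof of Theorem \ref{rough}]
(i) Write $\theta-d+p=\beta-\mu p$ with $\beta=(\theta-d+p)_+$. Then $\mu\ge0$ and $\beta<\kappa(p-1)$. Let $u\in C_0^\infty((0,T]\times\cO)$, extended by zero. For any $\bar A\in\mathfrak P$,
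$$
\bar\cP u_{x^kx^l}=D_{kl}\big(\cP u+(A^{ij}-\bar A^{ij})u_{x^ix^j}\big).
$$
Lemma \ref{key} with $V=u_{xx}$, $F=|\cP u|$ and $g=0$ gives $\|\rho u_{xx}\|_{p,\theta}\le N\|\rho\cP u\|_{p,\theta}$.

The lower-order terms are handled by a pointwise Hardy inequality, as in \cite{Ha}. Let $\phi\in C_0^\infty(\cO)$, $x\in\cO$ and $B=B_{2\rho(x)}(x)$. Since $\phi$ vanishes on a fixed fraction of $B$, the potential estimate \cite[Lemma 7.16]{GT} gives, for $\nu\ge0$,
$$
|\phi(x)|\le N\int_B\frac{|\phi_x(y)|}{|x-y|^{d-1}}\,dy\le N\rho(x)^{1+\nu}\mathcal M(\rho^{-\nu}\phi_x)(x).
$$
Here $\mathcal M$ is the Hardy--Littlewood operator in $\bR^d$. Hence $\|\rho^{-\nu-1}\phi\|\le N\|\rho^{-\nu}\phi_x\|$ in $L_p(\rho^\beta)$. Apply this to $u_x$ with $\nu=\mu$ and to $u$ with $\nu=\mu+1$. By density, (Est) follows.

(ii) The operator $\cP$ with domain $\fH^2_{p,\theta}$ is closed and densely defined from $X^0$ to $Y^0$. By the closed range theorem, it suffices to prove $\|v\|_{(Y^0)^*}\le N\|\cP^*v\|_{(X^0)^*}$ on the domain of $\cP^*$. Here $\|v\|_{(Y^0)^*}=\|\rho^{-1}v\|_{p',\theta'}$.

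By interpolation on Whitney cubes, the term with $u_x$ can be dropped from the norm of $X^0$. So there are $g$ and $h^{ij}$ with
$$
\|\rho g\|_{p',\theta'}+\|\rho^{-1}h\|_{p',\theta'}\le N\|\cP^*v\|_{(X^0)^*}
$$
and
$$
(\cP u,v)=(u,g)+(u_{x^ix^j},h^{ij}),\qquad u\in\fH^2_{p,\theta}.
$$
Since $\theta-d-p>-\kappa$, the weight $\rho^{\theta-d-p}$ is locally integrable in $\bR^d$. Thus the restriction of any $u\in C_0^\infty((0,T]\times\bR^d)$ lies in $\fH^2_{p,\theta}$. Extending $v,g,h$ by zero, we obtain, in all of $(0,\infty)\times\bR^d$,
$$
-v_t-(\bar A^{ij})^*v_{x^ix^j}=D_{ij}\big(h^{ij}+(A^{ij}-\bar A^{ij})^*v\big)+g .
$$
Passing to dual coefficients preserves $\mathfrak P$ and Assumption \ref{bmo}. The condition on $\theta$ is equivalent to $\theta'-d+p'<\kappa(p'-1)$. Put $\beta=(\theta'-d+p')_+$, and define $\mu$ by $\theta'-d-p'=\beta-\mu p'$. Then $\mu\ge2$. Lemma \ref{key}, applied with the exponent $p'$ to $V=v(T-t,x)$, gives the required inequality.
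\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (P) is invariant under $A\mapsto\tilde A$. Given (P), so is (L), by Lemmas \ref{LG} and \ref{gauss}. Hence, by Lemma \ref{dual}, it is enough to prove the column for (Est).

\textbf{Step 1}: \emph{(Est) implies (P), for all $\theta$ and $\gamma$.} For $\psi\in C_0^\infty$,
$$
|\xi|^{-\nu}e^{-i\xi\cdot x}(1-\Delta)^{\nu/2}(\psi e^{i\xi\cdot x})\to\psi
$$
in the Schwartz space as $|\xi|\to\infty$. So, for $0\ne\psi\in C_0^\infty(\bR^d_+)$, $\xi\ne0$ and $R=e^n\to\infty$,
$$
R^{-\theta/p}(R|\xi|)^{-\nu}\|\psi(x/R)e^{i\xi\cdot x}\|_{H^\nu_{p,\theta}}
$$
has a positive limit that does not depend on $\xi$.

Insert $u=\psi(x/R)e^{i\xi\cdot x}v(t)$ into \eqref{est}, where $v$ is Lipschitz and $v(0)=0$. Divide by $R^{\theta/p+\gamma+1}|\xi|^\gamma$ and let $R\to\infty$. The terms of $\cP u$ containing derivatives of $\psi$ have an extra factor $1/R$ and disappear. We obtain
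$$
|\xi|^2\|v\|_{L_p(0,T)}\le N\|v'+A(t,\xi)v\|_{L_p(0,T)} .
$$
Normalize $|\xi|=1$ and take $v=I_{t>s}\,\chi\,\Phi(\cdot,s,\xi)z$. Lemma \ref{datko} gives (P).

From now on we may therefore assume (P) and, by Lemma \ref{reg}(ii), that $\gamma=0$.

\textbf{Step 2}: \emph{(Est) holds if $\sigma<0$.} This is Theorem \ref{rough}(i) with $\cO=\bR^d_+$, $\kappa=1$ and $\bar A=A$.

\textbf{Step 3}: \emph{(Est) fails if $\sigma=0$ or $\sigma\ge1$.} For $\sigma\in\{0,1\}$ take
$$
u=\phi(t,x')\,(x^1)^{1-\sigma}\chi(n^{-1}\ln x^1),
$$
with nonzero $\phi\in C_0^\infty((0,T)\times\bR^{d-1})$ and $\chi\in C_0^\infty(-2,-1)$. Since $(x^1)^{1-\sigma}$ is affine, $(x^1)^{\sigma+1}|\cP u|\le N(n^{-1}+x^1)$. By \eqref{slices}, $\|\cP u\|_{Y^0}$ stays bounded as $n\to\infty$, while $\|u\|^p_{X^{-2}}\sim n$.

For $\sigma>1$ take $u=\Gamma(t,0,x+e_1)z$ on $\bR^d_+$, where $z\ne0$. It solves $\cP u=0$ with zero initial value. It is bounded and has Gaussian decay, so $u\in X^{-2}$ by \eqref{slices}. By Lemma \ref{reg}(i), $u\in\fH^2_{p,\theta}$. It is not zero, because $\Gamma$ is analytic in $x$ and $\int\Gamma\,dx=I$.

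\textbf{Step 4}: \emph{(L) implies (Est) if $0<\sigma<1$.} By Lemma \ref{LG}, (G) holds. For $f\in C_0^\infty((0,T)\times\bR^d_+)$ put
$$
u(t,x)=\int_0^t\!\!\int_{\bR^d_+}\cG(t,x,s,y)f(s,y)\,dyds .
$$
Taking the Fourier transform in $x'$ and using Lemma \ref{half}, we see that $u$ solves \eqref{sys}. For $x,y>0$,
$$
\int_0^\infty\Big(1\wedge\frac x{\sqrt\tau}\Big)\Big(1\wedge\frac y{\sqrt\tau}\Big)\sfp_c(\tau,x-y)\,d\tau\le N(x\wedge y).
$$
To check this, let $x\le y$. If $y\le2x$, drop the exponential. If $y>2x$, bound the integrand by $xy\tau^{-3/2}e^{-cy^2/4\tau}$.

By \eqref{green} and Young's inequality in $(t,x')$, it follows that $[u](x)\le N\int_0^\infty(x\wedge y)[f](y)\,dy$. Equivalently,
$$
x^{\sigma-1}[u](x)\le N\int_0^\infty\Big(\frac xy\Big)^\sigma\Big(1\wedge\frac yx\Big)\,y^{\sigma+1}[f](y)\,\frac{dy}y .
$$
Young's inequality for the measure $dy/y$, together with \eqref{slices}, gives
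$$
\|u\|_{X^{-2}}\le \frac N{\sigma(1-\sigma)}\|f\|_{Y^0}.
$$
Lemma \ref{reg}(i) and density now yield (Sol). The same argument applies to $(\tilde A,p',\theta')$, because $0<1-\sigma<1$. Lemmas \ref{reg}(ii) and \ref{dual} then give (Est) for $A$.

\textbf{Step 5}: \emph{(Est) implies (L) if $0<\sigma<1$.} Let $d\ge2$. Since \eqref{model} is scale invariant, we may take $|\eta|=1$. Let $z\in C_0^\infty(\bR_+)$, let $\chi$ be Lipschitz and vanish for $t\le s$, and put $v=\chi U_\eta(\cdot,s)z$. By \eqref{growth}, $|v|+|v|/x+|v_x|\le N(T,z,\chi)e^{-x}$.

Take $0\ne\psi\in C_0^\infty(\bR^{d-1})$ and set $u=\psi(x'/R)e^{i\eta\cdot x'}v(t,x^1)$. Since $\sigma>0$, we have $u\in X^{-2}$ and $\cP u\in Y^0$. So $u\in\fH^2_{p,\theta}$, and (Est) gives
$$
\|Mu_{x'x'}\|_{p,\theta}\le N\|M\cP u\|_{p,\theta}.
$$
Divide by $R^{(d-1)/p}$ and let $R\to\infty$. The result is \eqref{perron} for $U_\eta$ in the space $Z$ of Lemma \ref{Z}, with $\alpha=\sigma+1-1/p\in(0,2-1/p)$. Lemmas \ref{datko} and \ref{Z} give (G), and Lemma \ref{LG} gives (L).

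This proves the table. The last assertion of the theorem follows from it and from the bounded inverse theorem.
\end{proof}

\section{Examples}\label{s8}

\begin{example}\label{ex1}
Suppose the Legendre--Hadamard condition $\operatorname{Re}\langle A(t,\xi)z,z\rangle\ge\delta|\xi|^2|z|^2$ holds. The assumption of \cite{KL} implies it. Differentiating $|\Phi z|^2$ gives (P).

For $v\in H^1_0(\bR_+)$, extension by zero and Plancherel's theorem give
$$
-\operatorname{Re}(A^{11}v_{xx}+R_\eta v,v)\ge\delta|\eta|^2\|v\|^2_{L_2}.
$$
So the energy identity yields $\|U_\eta(t,s)\|_{L_2\to L_2}\le Ne^{-\delta|\eta|^2\tau}$. Lemmas \ref{Z} and \ref{LG} give (L).
\end{example}

In the next two examples $d\ge2$, and
$$
J_1=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}0&0&0\\1&0&0\\0&-1&0\end{pmatrix}.
$$
Every linear combination of $J_1$ and $J_2$ is nilpotent, while $J_1J_2$ has the eigenvalue $1$.

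\begin{example}\label{ex2}
If $A^{1j}=0$ for $j\ge2$, then (P) implies (L). Indeed, $g_\eta$ is then even in $x$, so $G_\eta=g_\eta(t,s,x-y)-g_\eta(t,s,x+y)$, and \eqref{g} gives (G). Consider
$$
u_t=\Delta u+b(t)(J_1u_{x^1x^1}+J_2u_{x^2x^2})+f,
$$
where $b$ is any bounded measurable complex function. Here
$$
\Phi=e^{-|\xi|^2\tau}\exp\Big(-(\xi_1^2J_1+\xi_2^2J_2)\int_s^tb\Big).
$$
By nilpotency, the second factor is at most $N(1+|\xi|^2\tau)^2$. So (P) and (L) hold.

Suppose $b$ takes each of the values $\pm3,\pm3i$ on a set of positive measure. Then the Legendre--Hadamard condition fails for every inner product on $\bC^3$. Otherwise the Hermitian and skew-Hermitian parts of $J_1$ and $J_2$ would have norm at most $1/3$, which would give $|J_1J_2|\le4/9$.
\end{example}

\begin{example}\label{ex3}
We construct a system that satisfies (P) but not (L), although every constant system in the convex hull of its values satisfies both. For $u_1,u_2$ with values in $\bC^3$, consider
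$$
\partial_tu_j=\Delta u_j+B(t)D_j(D_1u_2-D_2u_1)+f_j,\qquad j=1,2,
$$
where $B(t)$ is bounded and lies in the span of $J_1$ and $J_2$. The symbol is $|\xi|^2I+\Xi\otimes B$, where $\Xi=(\xi_1,\xi_2)^{\top}(-\xi_2,\xi_1)$ satisfies $\Xi^2=0$. Hence
$$
\Phi=e^{-|\xi|^2\tau}\Big(I-\Xi\otimes\int_s^tB\Big),
$$
and (P) always holds.

Let $B$ be constant, and put $\mu=\sqrt{\lambda+|\eta|^2}$. The Laplace transform of the kernel in \eqref{abel} is
$$
\frac1{2\mu}(I-C\otimes B),\qquad C=\frac12\begin{pmatrix}0&1\\-\eta_2^2/\mu^2&0\end{pmatrix}.
$$
Since $B^3=0$, the transform of $\Psi_\eta$ is $2\mu^{-1}(I+C\otimes B+C^2\otimes B^2)$. So $\Psi_\eta$ is a combination of $\tau^{-1/2}e^{-|\eta|^2\tau}$ and $\eta_2^2\tau^{1/2}e^{-|\eta|^2\tau}$, and (L) holds.

Now take $B^0(t)=b(e^{it}J_1+e^{-it}J_2)$ and $\eta^0=(1,0,\dots,0)$. Let $(\lambda_1,\lambda_2,\lambda_3)=(i,0,-i)$ and $\mu_k=\sqrt{1+\lambda_k}$, with $\operatorname{Re}\mu_k>0$. There is no summation convention below. We have $B^0_{kl}(t)=B^0_{kl}(0)e^{(\lambda_k-\lambda_l)t}$. With $b_\pm=(1+\sqrt{1\pm i})^{-1}$,
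$$
\Big(\frac{iB^0_{kl}(0)}{\mu_k+\mu_l}\Big)_{k,l}=ib\begin{pmatrix}0&b_+&0\\b_+&0&b_-\\0&-b_-&0\end{pmatrix}.
$$
Since $b_+^2\ne b_-^2$, we can choose $b$ with $b^2(b_-^2-b_+^2)=1$. This matrix then has an eigenvector $h\ne0$ with eigenvalue $1$. Define $\omega^k=h_ke^{\lambda_kt-\mu_kx}$ and
$$
v_2^k=e^{\lambda_kt}\sum_{l\ne k}iB^0_{kl}(0)h_l\,\frac{e^{-\mu_lx}-e^{-\mu_kx}}{\mu_k^2-\mu_l^2},\qquad v_1=i(\omega-\partial_xv_2).
$$
With $\mathcal L=\partial_t-\partial_x^2+1$, we have
$$
\mathcal L\omega=0,\qquad \omega=\partial_xv_2-iv_1,\qquad \mathcal Lv_2=iB^0\omega,\qquad \mathcal Lv_1=B^0\partial_x\omega .
$$
Thus $\cP_{\eta^0}v=0$. Clearly $v_2(t,0)=0$, and $v_1(t,0)=0$ by the choice of $h$. So $v$ is a nonzero Dirichlet solution whose supremum norm does not depend on $t$.

Finally, put $B(t)=B^0(4^nt)$ on $I_n=(2^{-n}T,2^{1-n}T)$, $n\ge1$. On $I_n$, the function $v(4^nt,2^nx)$ is a Dirichlet solution of constant norm for $\eta=2^n\eta^0$. Since $|\eta|^2|I_n|=2^nT\to\infty$, (G) fails, and so does (L). By Theorem \ref{main}, this system satisfies the estimate for all $\theta<d-1$ and is solvable for all $\theta>d-1+p$. It has neither property for any $\theta\in[d-1,d-1+p]$.
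\end{example}

\end{document}
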